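\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Weak solutions of the Hall-MHD equations]
{A short construction of weak solutions to the Hall-MHD equations with a small singular set in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Hall-MHD equations on the three-dimensional torus with dissipation $(-\Delta)^\alpha$, $1<\alpha<5/4$. Peng and Wang proved that any two strong solutions can be joined by a weak solution in $C^0_tH^\beta_x$ whose singular times form a set of dimension less than $1$. We give a short, self-contained proof of their theorem. On each small time interval we follow the exact flow, and then steer it to a prescribed endpoint with twelve wave packets, used one after another. The amplitudes are time-independent trigonometric polynomials, and a single computation treats both the velocity and the magnetic field.
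\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and main result}
The hyperdissipative Hall-MHD system on $\T^3=[-\pi,\pi]^3$ reads
\begin{equation}\label{HMHD}
\begin{cases}
\partial_tu+(-\Delta)^\alpha u+\Div(u\otimes u-B\otimes B)+\nabla P=0,\\
\partial_tB+(-\Delta)^\alpha B+\Div(u\otimes B-B\otimes u)+\nabla\times\Div(B\otimes B)=0,\\
\Div u=\Div B=0.
\end{cases}
\end{equation}
Its unknowns are the velocity $u$, the magnetic field $B$ and the pressure $P$. The last term of the second equation is the Hall term, which carries one more derivative than the other nonlinearities. For the existence theory when $\alpha=1$, see \cite{adfl,cdl}. If $B=0$, then \eqref{HMHD} is the hyperdissipative Navier--Stokes system.

De Lellis--Sz\'ekelyhidi \cite{ds} brought convex integration into fluid mechanics, and Isett \cite{i} combined it with the gluing of exact local solutions to prove Onsager's conjecture. Buckmaster--Vicol \cite{bv} used intermittent building blocks to show that finite energy weak solutions of the Navier--Stokes equations are not unique. Luo--Titi \cite{lt} extended non-uniqueness to $\alpha<5/4$. For $1\le\alpha<5/4$, Buckmaster--Colombo--Vicol \cite{bcv} joined two arbitrary strong solutions by a weak solution whose singular times have dimension less than $1$. Cheskidov--Luo \cite{cl} obtained small singular sets in a different class, $L^\gamma_tL^\infty_x$ with $\gamma<2$.

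For the Hall-MHD equations, non-uniqueness was studied by Dai \cite{d}; see \cite{d2,pwz} for later work on electron MHD and on the planar problem. Peng--Wang \cite{pw} carried the theorem of \cite{bcv} over to \eqref{HMHD}. The purpose of this paper is to give a simpler proof of their result. We use their notion of solution.

\begin{Definition}[Weak solution]\label{def}
Let $(u,B)\in C^0([0,T];L^2(\T^3))$ be divergence free and of zero mean at all times. It is a weak solution of \eqref{HMHD} with data $(u_0,B_0)$ if every divergence free $\varphi\in C_0^\infty(\T^3\times[0,T))$ satisfies
\begin{align*}
\int_{\T^3}u_0\cdot\varphi(0)+\int_0^T\!\!\int_{\T^3}&u\cdot(\partial_t-(-\Delta)^\alpha)\varphi+(u\otimes u-B\otimes B):\nabla\varphi=0,\\
\int_{\T^3}B_0\cdot\varphi(0)+\int_0^T\!\!\int_{\T^3}&B\cdot(\partial_t-(-\Delta)^\alpha)\varphi+(u\otimes B-B\otimes u):\nabla\varphi\\
&+(B\otimes B):\nabla(\nabla\times\varphi)=0.
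\end{align*}
A weak solution that belongs to $C^0_tH^4_x$ is called a strong solution.
\end{Definition}

\begin{Theorem}[Main result]\label{main}
For each $\alpha\in(1,\frac54)$ there is $\beta=\beta(\alpha)>0$ with the following property. Let $T>0$ and let $(v_1,b_1)$, $(v_2,b_2)$ be strong solutions of \eqref{HMHD} on $[0,T]$. Then there is a weak solution $(u,B)\in C^0([0,T];H^\beta(\T^3))$ with data $(v_1,b_1)|_{t=0}$ such that
$$(u,B)=(v_1,b_1)\ \text{ on }[0,\tfrac T3],\qquad (u,B)=(v_2,b_2)\ \text{ on }[\tfrac{2T}3,T].$$
This solution belongs to $C^\infty(((0,T]\setminus\Sigma_T)\times\T^3)$, where $\Sigma_T$ is a compact set of upper box-counting dimension less than $1-\beta$. In particular, $\Sigma_T$ has Hausdorff dimension less than $1-\beta$ and Lebesgue measure zero.
\end{Theorem}

\begin{Remark}
This is \cite[Theorem 1.1]{pw}, where the same range of exponents is written as $\alpha\in[\rho,\frac54)$, $\rho\in(1,\frac54)$. The partial regularity is stated there ``for every such solution''. As in \cite{bcv}, this refers to the solutions produced by the construction.
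\end{Remark}

\subsection{Ingredients of the proof}
Several ideas are taken from earlier work. Confining the error to a shrinking set of times by means of exact solutions is the strategy of \cite{bcv}, which builds on \cite{i}. Waves with a concentrated travelling envelope, and their temporal corrector, come from \cite{bv}. As in \cite{pw}, the magnetic error is cancelled through the Hall term, with faster waves and a corrector containing a curl. As in \cite{lzz,pw}, the velocity waves compensate for the effect of the magnetic waves on the momentum equation. Steering a fluid by fast oscillations is also familiar from control theory \cite{as}.

The proof is shorter than those of \cite{bcv,pw} for four reasons.

\emph{First, the object to be corrected does not depend on time.} We work on one short interval, and correct only the gap between the exact flow and the given approximate solution at the final time. This gap is estimated by the fundamental theorem of calculus; a related short-time argument appears in \cite[Section 3]{cl}. We need neither the higher derivative bounds of \cite[Proposition 3.1]{pw} nor the equations for vector potentials behind \cite[Proposition 3.2]{pw}.

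\emph{Second, only one wave, in one of the two fields, is present at any time.} Separating directions in time is a device used by Cheskidov--Luo \cite{cl1}, Bru\`e--Colombo--Kumar \cite{bck} and Nguyen--Wang \cite{nw}; the last two papers also freeze the stress on short intervals. Here it removes all interactions between different waves. No supports have to be placed in space, and a Fej\'er kernel times a cosine serves as the building block.

\emph{Third, the amplitudes are trigonometric polynomials.} We take the square root of an explicit Lipschitz function of the stress and replace it by a Fej\'er mean. (Amplitudes are truncated in frequency, for the SQG equation, in \cite{ckl}.) This avoids the cutoffs on level sets of the stress and their derivative estimates. The decorrelation and inverse divergence lemmas of \cite{bv} are replaced by inspection of Fourier supports.

\emph{Fourth, the two fields are treated together.} They differ only by an index $j\in\{1,2\}$ that counts derivatives.

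Apart from Sobolev's and Bernstein's inequalities and the Mikhlin multiplier theorem, the tools we need are proved below.

\section{Outline of the proof}\label{sec2}
\subsection{Notation and main proposition}
Fix $\alpha\in(1,\frac54)$. Implicit constants depend only on $\alpha$ and on the exponents of the norms involved. We normalize $\T^3$ to have measure $1$ and write $\|\cdot\|_r$ for the $L^r(\T^3)$ norm. For functions of time, a spatial norm is understood to include the essential supremum in time.

We write $U=(u,B)$ for a pair of vector fields, and call it \emph{solenoidal} if both fields are divergence free with zero mean. Let $\PP$ be the orthogonal projection onto divergence free fields of zero mean. For a vector field $f$ put
$$K_1f=(\PP f,0),\qquad K_2f=(-\PP f,\nabla\times f).$$
Both operators annihilate gradients. Define
\begin{gather*}
Q(U,U')=K_1\Div(u\otimes u')+K_2\Div(B\otimes B')+\big(0,\Div(u\otimes B'-B'\otimes u)\big),\\
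G(U)=(-\Delta)^\alpha U+Q(U,U),\qquad F(U)=\partial_tU+G(U).
\end{gather*}
The values of $K_1$, $K_2$ and $Q$ are solenoidal. For solenoidal $U$, the system \eqref{HMHD} is the equation $F(U)=0$. We measure the error $F(U)$ in the norm
$$\|(f_1,f_2)\|_*=\||\nabla|^{-1}f_1\|_p+\||\nabla|^{-2}f_2\|_p,$$
where $p=p(\alpha)\in(1,2)$ is fixed in \eqref{k} below. Negative powers of $|\nabla|$ discard the mean.

By the Mikhlin theorem on the torus (see \cite{g}), the Riesz transforms, $\PP$ and $|\nabla|^{-1}$ are bounded on $L^p$. We say that $f$ has \emph{degree} at most $d$ if all its frequencies $\zeta\in\Z^3$ satisfy $\max_i|\zeta_i|\le d$. For such $f$, Bernstein's inequalities state that
\begin{equation}\label{bern}
\|f\|_{r'}\lesssim d^{\frac3r-\frac3{r'}}\|f\|_r,\qquad \|\nabla f\|_r\lesssim d\|f\|_r,\qquad \||\nabla|^sf\|_p\lesssim d^s\|f\|_p,
\end{equation}
where $d\geq1$, $1\le r\le r'\le\infty$ and $s\ge0$. The last inequality holds for $s\le0$ if instead all frequencies of $f$ satisfy $|\zeta|\gtrsim d$.

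The multiplier bounds and the algebra property of $H^s$ give
\begin{gather}
\|K_jf\|_*\lesssim\||\nabla|^{-1}f\|_p,\qquad \|Q(U,U')\|_*\lesssim\big\||U|\,|U'|\big\|_p,\label{Qstar}\\
\|Q(U,U')\|_{H^{s-2}}\lesssim\|U\|_{H^s}\|U'\|_{H^s}\qquad(s\ge4).\label{QHs}
\end{gather}
Suppose that $\|U\|_{H^4},\|U'\|_{H^4}\lesssim M$ with $M\ge1$. Since $2\alpha<\frac52$, $p<2$ and $H^4\subset L^\infty$, we obtain
\begin{equation}\label{G}
\|G(U)\|_{H^{3/2}}\lesssim M^2,\qquad \|G(U)-G(U')\|_*\lesssim M\|U-U'\|_{H^{3/2}}.
\end{equation}

A \emph{path of size $M$} on a compact interval $I$ is a solenoidal $V\in C^0(I;H^4)$, piecewise $C^1$ with values in $H^{3/2}$, such that
$$\|V\|_{H^4}\le M,\qquad\|\partial_tV\|_{H^{3/2}}\le M.$$
The strong solutions are exactly the paths with $F(V)=0$.

\begin{Proposition}[Main iteration proposition]\label{iter}
There are integers $N,b,M_*\ge2$, depending only on $\alpha$, for which the following holds. Let $M\ge M_*$ be an integer and let $1\le\kappa\le M$. Let $I$ be a compact interval of length $M^{-N}$, and let $I'\subset I$ be the closed interval of length $|I|/\kappa$ with the same right endpoint. For every path $V$ of size $M$ on $I$ there is a path $\widetilde V$ of size $M^b$ on $I$, equal to $V$ at both endpoints, such that
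\begin{align}
F(\widetilde V)&=0\quad\text{on }I\setminus I',\label{it1}\\
\|F(\widetilde V)\|_*&\le M^{-2},\label{it2}\\
\|\widetilde V-V\|_2^2&\lesssim\kappa\|F(V)\|_*+M^{-2}.\label{it3}
\end{align}
\end{Proposition}

\subsection{Gluing and convex integration stages}
In Section \ref{sec3} we start an exact solution from the initial value of $V$, and estimate by how much it misses the final value. In Section \ref{sec4} we close this gap during $I'$. Section \ref{sec5} bounds the error that results.

To choose the parameters, fix an integer $k$ and then $p$ by
\begin{equation}\label{k}
k\big(1-\tfrac1\alpha\big)\ge1,\qquad k\big(\tfrac52-2\alpha\big)\ge6,\qquad 3-\frac3p=\frac1{48(k+3)}.
\end{equation}
Such a $k$ exists because $1<\alpha<\frac54$, and necessarily $k>12$. Put $N=48k$, $b=288(k+3)$ and
\begin{equation}\label{para}
\sigma=M^{48},\qquad n=\sigma^k,\qquad\lambda=\sigma^3n,\qquad\mu_j=\sigma n^{3/2}\lambda^{j-1}\quad(j=1,2).
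\end{equation}
The wave packets will have period $2\pi/\sigma$, concentration $n$, frequency $\lambda$ and speed of order $\mu_j$. We record that
\begin{equation}\label{rel}
|I|=n^{-1},\qquad M^b=\lambda^6,\qquad n^{3-\frac3p}\le\lambda^{3-\frac3p}=M,\qquad \lambda^{2\alpha-1}n^{-\frac32}\le\sigma^{\frac92}n^{2\alpha-\frac52}\le\sigma^{-1}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Let $M_0\ge M_*$ be a large integer, and set
$$M_q=M_0^{\,b^q},\qquad \tau_1=M_0^{-1},\qquad\tau_{q+1}=M_q^{-N}M_{q-1}^{-1}\quad(q\geq1),\qquad\beta=\frac1{2(N+1)b^2}.$$
Each $\tau_q$ is an integer multiple of $M_q^{-N}$. For $q\ge1$ we construct a path $V_q$ of size $M_q$ on $[0,T]$ and a set $E_q$ outside which $F(V_q)=0$. The set $E_q$ is a finite union of nonoverlapping closed intervals of length $\tau_q$.

Take $E_1=[\frac T2,\frac T2+\tau_1]$ and $V_1=(1-\chi)(v_1,b_1)+\chi(v_2,b_2)$, where $\chi(t)$ is continuous, equal to $0$ before $E_1$, affine on $E_1$, and equal to $1$ after $E_1$. Then $V_1$ has size $CM_0$, with $C$ depending on the two given solutions. We choose $M_0$ so large that $CM_0\le M_1$ and $E_1\subset(\frac T3,\frac{2T}3)$.

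Given $V_q$ and $E_q$, divide $E_q$ into intervals $I$ of length $M_q^{-N}$. On each of them, replace $V_q$ by the path from Proposition \ref{iter} with $M=M_q$ and $\kappa=M_{q-1}$. The endpoint values are kept, so the result is a path $V_{q+1}$ of size $M_{q+1}$. Let $E_{q+1}\subset E_q$ be the union of the intervals $I'$. Then
\begin{equation}\label{ind}
V_{q+1}=V_q\ \text{ outside }E_q,\qquad |E_{q+1}|=\frac{|E_q|}{M_{q-1}}\le M_{q-1}^{-1},\qquad\|F(V_{q+1})\|_*\le M_q^{-2}.
\end{equation}

\emph{Convergence.} For $q\ge2$, \eqref{it3} and \eqref{ind} give $\|V_{q+1}-V_q\|_2\lesssim M_{q-1}^{-1/2}$. Also $\|V_{q+1}-V_q\|_{H^4}\le2M_{q-1}^{\,b^2}$. By interpolation,
$$\|V_{q+1}-V_q\|_{H^\beta}\lesssim M_{q-1}^{-\frac12(1-\frac\beta4)+\frac{\beta b^2}4}\le M_{q-1}^{-1/4}.$$
Hence $V_q$ converges in $C^0([0,T];H^\beta)$ to a solenoidal pair $(u,B)$. The quadratic terms in Definition \ref{def} converge in $C^0_tL^1_x$ and $\|F(V_q)\|_*\to0$, so $(u,B)$ is a weak solution. Outside $E_1$ it equals $V_1$, which gives the required values on $[0,\frac T3]$ and $[\frac{2T}3,T]$.

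\emph{The singular set.} Let $\Sigma_T=\bigcap_qE_q$. A time $t\in(0,T]\setminus\Sigma_T$ has a neighbourhood in $[0,T]$ that is disjoint from some $E_q$. There $(u,B)=V_q$ is a strong solution, so it is smooth near $t$ by Lemma \ref{local} below.

Given $0<\varepsilon<\tau_2$, choose $q\ge2$ with $\tau_{q+1}\le\varepsilon<\tau_q$. Then $\varepsilon\ge M_q^{-(N+1)}=M_{q-2}^{-1/(2\beta)}$, and therefore $|E_q|\le M_{q-2}^{-1}\le\varepsilon^{2\beta}$. The intervals of $E_q$ are longer than $\varepsilon$, so $E_q$ is covered by at most $2|E_q|/\varepsilon\le2\varepsilon^{-(1-2\beta)}$ intervals of length $\varepsilon$. Thus $\Sigma_T$ has upper box-counting dimension at most $1-2\beta$.\qed

\section{Gluing step}\label{sec3}
\subsection{Local in time estimates}
\begin{Lemma}\label{local}
There is $c=c(\alpha)>0$ with the following property. If $U_0$ is solenoidal, $\|U_0\|_{H^4}\le M$ and $M\theta^{1-1/\alpha}\le c$, then there is a strong solution $U$ on $[0,\theta]$ with $U(0)=U_0$ and $\|U\|_{H^4}\le2M$. Moreover, every strong solution on an interval $[t_0,t_1]$ is smooth on $(t_0,t_1]\times\T^3$.
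\end{Lemma}
\begin{proof}
Let $S(t)=e^{-t(-\Delta)^\alpha}$. For solenoidal $U\in C^0_tH^4_x$, the equation $F(U)=0$ is equivalent to
\begin{equation}\label{duh}
U(t)=S(t-t_0)U(t_0)-\int_{t_0}^tS(t-t')Q(U,U)(t')\,dt'.
\end{equation}
Plancherel's theorem and \eqref{QHs} give, for $s\ge4$ and $0\le\delta\le\alpha-1$,
$$\|S(t)Q(U,U')\|_{H^{s+\delta}}\lesssim t^{-\frac{2+\delta}{2\alpha}}\|U\|_{H^s}\|U'\|_{H^s},\qquad\text{where }\tfrac{2+\delta}{2\alpha}<1.$$
Take $s=4$, $\delta=0$ and $t_0=0$. For small $c$, the right side of \eqref{duh} with datum $U_0$ is then a contraction of the ball of radius $2M$ in the solenoidal subspace of $C^0([0,\theta];H^4)$. This proves existence.

Next take $\delta=\alpha-1$, and start \eqref{duh} at times arbitrarily close to $t_0$. We find that a solution in $C^0((t_0,t_1];H^s)$ belongs to $C^0((t_0,t_1];H^{s+\alpha-1})$. By induction a strong solution lies in $C^0((t_0,t_1];H^s)$ for every $s$. Regularity in time follows by differentiating $\partial_tU=-G(U)$.
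\end{proof}

\subsection{Stability estimates}
From now on we work under the assumptions of Proposition \ref{iter}, with $I=[0,\theta]$ and $\theta=1/n$. By \eqref{k}, $M\theta^{1-1/\alpha}\le M/\sigma$, which is less than $c$ if $M_*$ is large. Let $U$ be the solution from Lemma \ref{local} with $U(0)=V(0)$, and define the normalized gap
$$J=\theta^{-1}\big(V(\theta)-U(\theta)\big).$$

\begin{Lemma}\label{stab}
We have $\|V-U\|_{H^{3/2}}\lesssim M^2\theta$ and
$$\theta\|J\|_{H^4}\le3M,\qquad\|J\|_{H^{3/2}}\lesssim M^2,\qquad\|J\|_*\lesssim\|F(V)\|_*+M^3\theta.$$
\end{Lemma}
\begin{proof}
The $H^4$ bound is the triangle inequality. By \eqref{G}, $\|\partial_t(V-U)\|_{H^{3/2}}\lesssim M^2$, which gives both $H^{3/2}$ bounds. Finally,
$$J=\frac1\theta\int_0^\theta\big(F(V)+G(U)-G(V)\big)\,dt,$$
and $\|G(U)-G(V)\|_*\lesssim M^3\theta$ by \eqref{G}.
\end{proof}

\section{Convex integration step: the perturbation}\label{sec4}
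\subsection{Wave packets}
Let $\Lambda$ consist of the six vectors $\xi=e_i\pm e_l$, $1\le i<l\le3$. For such a vector, let $m$ be the remaining index, so that $\xi\cdot e_m=0$, and write $\partial_\xi=\xi\cdot\nabla$. For a symmetric matrix $R$ with Euclidean norm $|R|$, put
$$\gamma_\xi(R)=|R|+\tfrac12(\pm R_{il}-R_{mm}),$$
with the same sign as in $\xi$. This function is Lipschitz and $0\le\gamma_\xi(R)\le2|R|$. Comparing entries shows that
\begin{equation}\label{geom}
\sum_{\xi\in\Lambda}\gamma_\xi(R)\,\xi\otimes\xi=R+(4|R|-\operatorname{tr}R)\,\mathrm{Id}.
\end{equation}

For an integer $d\geq1$, let $\Psi_d$ be the Fej\'er kernel on $\T^3$. Its Fourier coefficients are $\prod_i(1-|\zeta_i|/d)_+$, so it has degree $d-1$. The following classical facts are checked in Appendix \ref{app}.

\begin{Lemma}\label{fejer}
We have $\|\Psi_d\|_r\le d^{3-3/r}$ for $1\le r\le\infty$, $\|\Psi_d\|_2\gtrsim d^{3/2}$, and
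$\|\Psi_d*f-f\|_\infty\lesssim d^{-1/4}\|f\|_{C^{1/4}}$.
\end{Lemma}

The wave packet associated with $\xi\in\Lambda$ is
$$\phi_\xi(x)=\frac{\sqrt2}{\|\Psi_n\|_2}\,\Psi_n(\sigma x)\cos(\lambda x_m).$$
Since $\lambda>\sigma n$, we have $\|\phi_\xi\|_2=1$. Since $\sigma$ divides $\lambda$, it follows that
\begin{equation}\label{spec}
\text{all frequencies of }\phi_\xi^2-1\text{ lie in }\sigma\Z^3\setminus\{0\}.
\end{equation}
The derivative $\partial_\xi$ annihilates $\cos(\lambda x_m)$. Thus Lemma \ref{fejer} and \eqref{bern} give
\begin{equation}\label{phi}
\|\phi_\xi\|_r+(\sigma n)^{-1}\|\partial_\xi\phi_\xi\|_r\lesssim n^{\frac32-\frac3r},\qquad1\le r\le\infty.
\end{equation}

\subsection{The amplitudes}
We split $J$ into twelve pieces, indexed by $\nu=(j,\xi)\in\{1,2\}\times\Lambda$.

\begin{Lemma}\label{amp}
There are real trigonometric polynomials $a_\nu$ of degree at most $\sigma^{1/2}$ and solenoidal pairs $J_\nu$ with $\sum_\nu J_\nu=J$, such that
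\begin{gather}
\|a_\nu\|_\infty\lesssim M,\qquad\|a_\nu\|_2^2\lesssim\|J\|_*,\label{a}\\
\big\|J_\nu+K_j\big(\partial_\xi(a_\nu^2)\,\xi\big)\big\|_*\lesssim M^{-4},\qquad\big\|J_\nu-\tfrac1{12}J\big\|_{H^4}\lesssim M^2\sigma^3.\label{Jnu}
\end{gather}
\end{Lemma}
\begin{proof}
Write $J=(J^u,J^B)$ and set
$$f_2=(-\Delta)^{-1}\nabla\times J^B,\qquad f_1=J^u+f_2,\qquad R_j=(-\Delta)^{-1}\big(\nabla f_j+(\nabla f_j)^T\big).$$
The fields $f_j$ are divergence free with zero mean. Hence $J=K_1f_1+K_2f_2$ and $\Div R_j=-f_j$. The multiplier bounds, Sobolev's inequality and Lemma \ref{stab} give
$$\|R_j\|_1\le\|R_j\|_p\lesssim\|J\|_*,\qquad\|R_j\|_{C^{1/2}}\lesssim\|R_j\|_{H^{5/2}}\lesssim M^2.$$
Consequently $A_\nu=\gamma_\xi(R_j)^{1/2}$ satisfies $\|A_\nu\|_2^2\lesssim\|J\|_*$ and $\|A_\nu\|_{C^{1/4}}\lesssim M$. As $K_j$ annihilates gradients, \eqref{geom} yields
\begin{equation}\label{dec}
J=-\sum_\nu K_j\Div(A_\nu^2\,\xi\otimes\xi).
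\end{equation}
Let $a_\nu=\Psi_d*A_\nu$ with $d=\sigma^{1/2}=M^{24}$. Lemma \ref{fejer} gives \eqref{a} and $\|a_\nu^2-A_\nu^2\|_\infty\lesssim M^2d^{-1/4}=M^{-4}$. Put
$$\Gamma_\nu=K_j\Div(a_\nu^2\,\xi\otimes\xi)=K_j\big(\partial_\xi(a_\nu^2)\,\xi\big),\qquad J_\nu=-\Gamma_\nu+\frac1{12}\Big(J+\sum_{\nu'}\Gamma_{\nu'}\Big).$$
Then $\sum_\nu J_\nu=J$. By \eqref{dec} and \eqref{Qstar}, $\|J+\sum_\nu\Gamma_\nu\|_*\lesssim M^{-4}$. By \eqref{bern}, $\|\Gamma_\nu\|_{H^4}\lesssim\|a_\nu^2\|_{H^6}\lesssim M^2\sigma^3$. This proves \eqref{Jnu}.
\end{proof}

\subsection{The perturbation}
Recall that $|I'|=\theta/\kappa=1/(\kappa n)$. By translating and rescaling a fixed bump function, we obtain twelve smooth functions $g_\nu(t)$, with pairwise disjoint supports in the interior of $I'$, such that
\begin{equation}\label{g}
\int g_\nu^2\,dt=\theta,\qquad|g_\nu|\lesssim\kappa^{1/2},\qquad|g_\nu'|\lesssim\kappa^{3/2}n.
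\end{equation}
The gap is closed, one piece at a time, by
$$Y(t)=\sum_\nu\Big(\int_0^tg_\nu^2\,dt'\Big)J_\nu.$$
To balance the term $g_\nu^2J_\nu$ in $\partial_tY$, we send a packet in the direction $\xi$. Let
$$\Phi_\nu(x,t)=\phi_\xi(x-\mu_jt\xi),\qquad h_\nu(x,t)=g_\nu(t)\,a_\nu(x)\,\Phi_\nu(x,t).$$
The principal part of the perturbation is $W^0_\nu=(h_\nu\xi,0)$ if $j=1$, and $W^0_\nu=(0,h_\nu\xi)$ if $j=2$. Its solenoidal part and its temporal corrector are
$$W_\nu=\PP W_\nu^0,\qquad Z_\nu=\mu_j^{-1}K_j(h_\nu^2\,\xi),$$
where $\PP$ acts on each field of the pair. The new path is
\begin{equation}\label{new}
\widetilde V=U+Y+\sum_\nu(W_\nu+Z_\nu).
\end{equation}
It is solenoidal and belongs to $C^0(I;H^4)\cap C^1(I;H^{3/2})$. It equals $U$ on $I\setminus I'$, which proves \eqref{it1}. Its endpoint values are $\widetilde V(0)=V(0)$ and $\widetilde V(\theta)=U(\theta)+\theta J=V(\theta)$.

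\subsection{Estimates of the perturbation}
Lemma \ref{stab}, \eqref{Jnu}, \eqref{g} and $\theta\le\sigma^{-12}$ imply
\begin{equation}\label{Y}
\|Y\|_{H^4}\lesssim M,\qquad\|Y\|_{H^{3/2}}\lesssim\theta M^2\sigma^3\le\sigma^{-1},\qquad\|\partial_tY\|_{H^{3/2}}\lesssim M^3\sigma^3.
\end{equation}
In the next lemma we fix $\nu=(j,\xi)$ and omit it from the notation.

\begin{Lemma}\label{pert}
All frequencies of $h$ and $\partial_th$ have length comparable to $\lambda$. Moreover,
\begin{gather}
\|h\|_2^2\lesssim\kappa\|J\|_*,\label{h2}\\
\|h\|_r+(\mu_j\sigma n)^{-1}\|\partial_th\|_r\lesssim M^2n^{\frac32-\frac3r}\qquad(1\le r\le\infty),\label{hr}\\
\|W+Z\|_r\lesssim\|h\|_r\quad(r=p,2),\qquad\|\partial_t(W+Z)\|_2\lesssim\|\partial_th\|_2,\label{WZ}\\
\|W+Z-W^0\|_2\lesssim M^4\sigma^{-1}.\label{D}
\end{gather}
\end{Lemma}
\begin{proof}
Each frequency of $h$ or $\partial_t h$ has the form $\zeta=\pm\lambda e_m+\zeta'$ with $\max_i|\zeta_i'|\le\sigma n$. Hence $|\zeta|\sim\lambda$ and $|\zeta\cdot\xi|\le2\sigma n$.

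The degree of $a^2$ is less than $\sigma$, so \eqref{spec} gives $\int a^2\Phi^2=\int a^2$. Now \eqref{h2} follows from \eqref{a} and \eqref{g}. Estimate \eqref{hr} follows from \eqref{phi}, \eqref{a}, \eqref{g} and the formula $\partial_th=g'a\Phi-\mu_jga\,\partial_\xi\Phi$.

Let $r\in\{p,2\}$. Since $h^2$ has degree $O(\lambda)$,
$$\|Z\|_r\lesssim\mu_j^{-1}\lambda^{j-1}\|h\|_\infty\|h\|_r\lesssim M^2\sigma^{-1}\|h\|_r.$$
In the same way $\|\partial_tZ\|_2\lesssim M^2\sigma^{-1}\|\partial_th\|_2$. Together with the boundedness of $\PP$, this proves \eqref{WZ}. Finally, $\mathrm{Id}-\PP$ has symbol $\zeta\otimes\zeta/|\zeta|^2$ for $\zeta\neq0$, so Plancherel's theorem gives
$$\|W-W^0\|_2\lesssim\sigma n\lambda^{-1}\|h\|_2=\sigma^{-2}\|h\|_2.$$
Adding the bound for $Z$ and using $\|h\|_2\lesssim M^2$, we get \eqref{D}.
\end{proof}

By Lemma \ref{stab}, \eqref{Y}, \eqref{h2} and \eqref{WZ},
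$$\|\widetilde V-V\|_2^2\lesssim M^4\theta^2+\sigma^{-2}+\kappa\|J\|_*\lesssim\kappa\|F(V)\|_*+M^{-2},$$
which is \eqref{it3}. Since $W_\nu+Z_\nu$ has degree $O(\lambda)$, estimates \eqref{Y}, \eqref{hr} and \eqref{WZ} also give
$$\|\widetilde V\|_{H^4}\lesssim M+\lambda^4M^2\lesssim\lambda^5,\qquad\|\partial_t\widetilde V\|_{H^{3/2}}\lesssim M^3\sigma^3+\lambda^{3/2}\mu_2\,\sigma nM^2\lesssim\lambda^5.$$
Here we used $\mu_2\le\lambda^{5/2}$ and $\sigma nM^2\le\lambda$. Thus $\widetilde V$ has size $\lambda^6=M^b$ when $M_*$ is large.

\section{Convex integration step: the error}\label{sec5}
Only \eqref{it2} remains. For large $M_*$ it follows from the next proposition, which therefore completes the proof of Proposition \ref{iter}.

\begin{Proposition}
The path \eqref{new} satisfies $\|F(\widetilde V)\|_*\lesssim M^{-3}$.
\end{Proposition}
\begin{proof}
Near any given time, all the functions $g_\nu$ vanish except possibly one. We fix this index $\nu=(j,\xi)$ and omit it, except in $J_\nu$. Write
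$$\bar U=U+Y,\qquad X=W+Z,\qquad D=X-W^0.$$
Then $\widetilde V=\bar U+X$ and $\partial_t\bar U=-G(U)+g^2J_\nu$. Hence $F(\widetilde V)=F_{\rm lin}+F_{\rm cor}+F_{\rm osc}$, where
\begin{align*}
F_{\rm lin}&=G(\bar U)-G(U)+\partial_tW+(-\Delta)^\alpha X+Q(\bar U,X)+Q(X,\bar U),\\
F_{\rm cor}&=Q(D,X)+Q(W^0,D),\\
F_{\rm osc}&=g^2J_\nu+\partial_tZ+Q(W^0,W^0).
\end{align*}

\emph{The linear error.} By \eqref{Y} we have $\|\bar U\|_\infty\lesssim\|\bar U\|_{H^4}\lesssim M$, and then \eqref{G} gives $\|G(\bar U)-G(U)\|_*\lesssim M\sigma^{-1}$. By \eqref{rel}, the right side of \eqref{hr} is at most $M^3n^{-3/2}$ for $r=p$. Only the $j$th field of $W$ is nonzero, and its frequencies are of size $\lambda$. Therefore
$$\|\partial_tW\|_*\lesssim\lambda^{-j}\|\partial_th\|_p\lesssim\lambda^{-j}\mu_j\sigma n\,M^3n^{-3/2}=M^3\sigma^{-1}.$$
By \eqref{bern}, \eqref{Qstar}, \eqref{WZ} and \eqref{rel}, the last three terms of $F_{\rm lin}$ are bounded by a constant times
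$$(\lambda^{2\alpha-1}+M)\|X\|_p\lesssim\lambda^{2\alpha-1}M^3n^{-3/2}\le M^3\sigma^{-1}.$$

\emph{The corrector error.} The pairs $D$, $X$ and $W^0$ have degree $O(\lambda)$. We use \eqref{Qstar}, \eqref{bern}, \eqref{rel} and Lemma \ref{pert} to find
$$\|F_{\rm cor}\|_*\lesssim\|D\|_{2p}\big(\|X\|_{2p}+\|W^0\|_{2p}\big)\lesssim\lambda^{3-\frac3p}\|D\|_2\|h\|_2\lesssim M^7\sigma^{-1}.$$

\emph{The oscillation error.} One of the two fields of $W^0$ vanishes, so $Q(W^0,W^0)=K_j(\partial_\xi(h^2)\xi)$. The operator $\mu_j^{-1}\partial_t+\partial_\xi$ annihilates $\Phi$. Consequently
$$\partial_tZ+Q(W^0,W^0)=K_j\big(\xi\,(\mu_j^{-1}\partial_t+\partial_\xi)h^2\big)=K_j\big(\xi\,\Phi^2(\mu_j^{-1}\partial_t+\partial_\xi)(g^2a^2)\big),$$
and so
$$F_{\rm osc}=g^2\Big[J_\nu+K_j\big(\partial_\xi(a^2)\xi\big)\Big]+g^2K_j\big((\Phi^2-1)\partial_\xi(a^2)\xi\big)+\mu_j^{-1}(g^2)'K_j(a^2\Phi^2\xi).$$
By \eqref{g}, $g^2\lesssim M$ and $|(g^2)'|\lesssim M^2n$. By \eqref{phi} and \eqref{rel}, $\|\Phi^2\|_p\lesssim M$. By \eqref{a} and \eqref{bern}, $\|a^2\|_\infty\lesssim M^2$ and $\|\partial_\xi(a^2)\|_\infty\lesssim M^2\sigma^{1/2}$. The degree of $a^2$ is at most $\sigma/2$, so \eqref{spec} shows that $(\Phi^2-1)\partial_\xi(a^2)$ has only frequencies $|\zeta|\ge\sigma/2$. On this function $|\nabla|^{-1}$ gains a factor $\sigma^{-1}$. Applying \eqref{Jnu} to the first term and \eqref{Qstar} to the other two, we conclude that
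$$\|F_{\rm osc}\|_*\lesssim M^{-3}+M^4\sigma^{-1/2}+M^5n\mu_j^{-1}.$$

Since $\mu_j\ge\sigma n$ and $\sigma=M^{48}$, each of the three errors is $O(M^{-3})$.
\end{proof}

\appendix
\section{}\label{app}
\begin{proof}[Proof of Lemma \ref{fejer}]
We have $\Psi_d(x)=\prod_{i=1}^3\psi_d(x_i)$, where
$$\psi_d(y)=\frac1d\Big|\sum_{l=0}^{d-1}e^{\mathrm{i}ly}\Big|^2=\frac{\sin^2(dy/2)}{d\,\sin^2(y/2)}.$$
Thus $0\le\Psi_d\le d^3$ and $\|\Psi_d\|_1=1$, and the $L^r$ bound follows by interpolation. The Fourier coefficients with $\max_i|\zeta_i|\le d/2$ are at least $1/8$, which gives the lower bound in $L^2$. Finally, $\psi_d(y)\lesssim\min\{d,d^{-1}y^{-2}\}$ on $[-\pi,\pi]$. Hence
\[
\|\Psi_d*f-f\|_\infty\le\|f\|_{C^{1/4}}\int_{\T^3}|x|^{1/4}\Psi_d(x)\lesssim d^{-1/4}\|f\|_{C^{1/4}}.\qedhere
\]
\end{proof}

\end{document}
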